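\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Env}{\mathcal{P}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{A short proof of the quenched exit time bound\\ for random walk on dynamical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peres, Sousi and Steif used evolving sets to bound the quenched and annealed times at which random walk on dynamical percolation on $\Z_n^d$ hits a set containing half of the vertices. We give a short, self-contained proof of their theorem, based on one identity for doubly stochastic matrices. The same argument improves the dependence on the refresh rate $\mu$ in their quenched mixing bound from $\mu^{-4}$ to $\mu^{-1}$.

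\medskip\noindent
\emph{Keywords and phrases.} Dynamical percolation, exit times, quenched mixing, Nash inequality.

\noindent
MSC 2010 \emph{subject classifications.} Primary 60K35, 60K37.
\end{abstract}

\section{Introduction}

This paper concerns the time that random walk on dynamical percolation needs to leave a set occupying at most half of the torus $\Z_n^d$. The model has parameters $p\in(0,1]$ and $\mu\in(0,1/2]$. The edges of the torus are refreshed independently at rate $\mu$, and a refreshed edge becomes open (state $1$) with probability $p$ and closed (state $0$) otherwise. We call the configuration at time $t$ $\eta_t$. The walker has a Poisson clock of rate $1$. At each ring it picks one of its incident edges uniformly, and crosses it provided that the edge is open. Its position is $X_t$, and the pair $(\eta_t,X_t)$ is a Markov process.

The model was introduced by Peres, Stauffer and Steif, who found the mixing time in the subcritical regime when one averages over the environment.

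\begin{theorem}[\cite{PStS}]
Fix $d\ge1$ and $p\in(0,p_c(\Z^d))$. For large $n$, the annealed mixing time of $X$ is of order $n^2/\mu$, uniformly in $\mu\le 1/2$.
\end{theorem}

To state results for a fixed environment we need some notation. Let $\Env_{\eta_0}$ be the law of the environment $\eta=(\eta_t)_{t\ge0}$ started from $\eta_0$, with expectation $\Ee_{\eta_0}$. The \emph{quenched} law $\PP_{x,\eta}$ is the law of the walk started from $x$, given the whole path $\eta$. Its average under $\Env_{\eta_0}$ is the \emph{annealed} law $\PP_{x,\eta_0}$. The corresponding expectations are $\EE_{x,\eta}$ and $\EE_{x,\eta_0}$. For $A\subseteq\Z_n^d$ put $\tau_A=\inf\{t\ge0: X_t\in A\}$.

The following is the main theorem of Peres, Sousi and Steif~\cite[Theorem~1.3]{PSoS}, with an explicit constant. Their statement, in which $p\in[\delta,1]$, follows on replacing $C/p$ by $C/\delta$.

\begin{theorem}\label{thm:hit}
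Let $d\ge1$ and $C=4000\,d^5$. For all $n\ge1$, $p\in(0,1]$, $\mu\in(0,1/2]$ and $\eps\in(0,1)$, and every $A\subseteq\Z_n^d$ with $|A|\ge n^d/2$,
\begin{gather}
\max_{\eta_0}\,\Env_{\eta_0}\!\left(\eta:\ \max_x\EE_{x,\eta}[\tau_A]\ge\frac{Cn^2\log(n/\eps)}{p\mu}\right)\le\eps,\label{eq:quenched}\\
\max_{x,\eta_0}\,\EE_{x,\eta_0}[\tau_A]\le\frac{Cn^2}{p\mu}.\label{eq:annealed}
\end{gather}
\end{theorem}

Our proof also bounds the quenched mixing time. With $\pi$ the uniform distribution on $\Z_n^d$, set
\[
\tmix(\eps,x,\eta)=\inf\bigl\{t\ge0:\ \|\PP_{x,\eta}(X_t=\cdot)-\pi\|_{\rm TV}\le\eps\bigr\}.
\]

\begin{theorem}\label{thm:mix}
With $C,n,p,\mu$ and $\eps$ as in Theorem~\ref{thm:hit},
\[
\max_{x,\eta_0}\,\Env_{\eta_0}\!\left(\eta:\ \tmix(\eps,x,\eta)\ge\frac{Cn^2\log(2/\eps)}{p\mu}\right)\le\eps.
\]
\end{theorem}

For $\eps\le1/2$ this gives~\cite[Theorem~1.4]{PSoS} with $\mu^{-1}$ in place of $\mu^{-4}$.

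We next describe the earlier proofs. In~\cite{PSoS} the evolving sets of Morris and Peres~\cite{MP}, together with their Doob transform, are extended to Markovian environments. The resulting conductance bound is combined with the isoperimetric inequality on the torus and an estimate for the number of open edges in a cut. Hermon and Sousi~\cite{HS} later gave another route, valid on general graphs. They use regeneration times to compare the spectral profile of $(\eta_t,X_t)$ with that of simple random walk. On the torus this gives annealed bounds of order $n^2/(p\mu)$, so the dependence on $p$ in~\eqref{eq:annealed} is not new.

The proof below needs none of these tools and quotes no earlier result. We follow the sum of squares of the quenched law of the walk. If $P$ is the quenched transition matrix for one unit of time, then the drop in this sum is a \emph{linear} function of $PP\tr$, so it can be averaged over the environment. After averaging, every edge of the torus has weight at least of order $p\mu$, whatever its present state. Thus the only percolation estimate we need is the probability that one given edge is open.

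The ingredients are classical. The identity in Lemma~\ref{lem:identity} goes back to Mihail~\cite{Mihail} and Fill~\cite{Fill}. Lemma~\ref{lem:box} is a form of Nash's inequality~\cite{Nash}, proved by local averaging as in Diaconis and Saloff-Coste~\cite{DSC}. Such $\ell^2$ methods were applied to time-inhomogeneous chains in~\cite{SCZ,SZ}, and to degenerate dynamic conductances on $\Z^d$ by Mourrat and Otto~\cite{MO}. Taking the expectation of the $\ell^2$ drop is standard for gossip algorithms~\cite{BGPS} and for the averaging process~\cite{AL}, which Quattropani and Sau~\cite{QS} studied using Nash inequalities. It was also used for edge-Markovian graphs in~\cite{CSZ}. Our contribution is to observe that this method, applied to the unit-time quenched matrices, gives both theorems directly.

\section{General setup}

Both theorems are trivial for $n=1$, so from now on $n\ge2$. We write $x\sim y$ when $x$ and $y$ are neighbours in $\Z_n^d$. Functions on $\Z_n^d$ are regarded as row vectors, and $\|f\|^2=\sum_xf(x)^2$.

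We will use the following estimate for products of random matrices. Its proof is in Section~\ref{sec:squares}.

\begin{theorem}\label{thm:general}
Let $P_1,P_2,\ldots$ be random doubly stochastic matrices indexed by $\Z_n^d$, and let $\alpha\in(0,1]$. Suppose that for all $k\ge1$ and all $x\sim y$, almost surely,
\begin{equation}\label{eq:hyp}
\Ee\bigl[(P_kP_k\tr)(x,y)\bigm|P_1,\ldots,P_{k-1}\bigr]\ge\alpha.
\end{equation}
Fix a probability vector $f_0$, and set $f_k=f_0P_1\cdots P_k$ and $T=\lceil5d^3/\alpha\rceil\,n^2$. Then for every integer $j\ge1$,
\[
n^d\,\Ee\|f_{jT}\|^2\le1+\tfrac18\,e^{-5(j-1)}.
\]
\end{theorem}

\section{Random walk on dynamical percolation}

Here we deduce Theorems~\ref{thm:hit} and~\ref{thm:mix} from Theorem~\ref{thm:general}. Let $P_k$ be the quenched transition matrix of the walk from time $k-1$ to time $k$. It is a function of $(\eta_t)_{k-1\le t\le k}$. It is doubly stochastic, because at every time the rate of jumping from $x$ to $y$ equals the rate of jumping from $y$ to $x$. If $f_0$ is the point mass at $x$, then $f_k=\PP_{x,\eta}(X_k=\cdot)$.

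\begin{lemma}\label{lem:edge}
For every $\eta_0$, condition~\eqref{eq:hyp} holds under $\Env_{\eta_0}$ with $\alpha=p\mu/(60d)$.
\end{lemma}

\begin{proof}[\bf Proof]
Since the environment is Markov and $\eta_0$ is arbitrary, it suffices to treat $k=1$. Let $x\sim y$. With probability $1/e$ the walker's clock does not ring in $[0,1]$. With probability $1/e$ it rings exactly once, at a uniformly distributed time. Hence
\[
(P_1P_1\tr)(x,y)\ \ge\ P_1(x,y)\,P_1(y,y)\ \ge\ \frac1e\cdot\frac1{2d}\int_0^1\eta_s(xy)\,ds\cdot\frac1e .
\]
For $s\le1$, the edge $xy$ is open at time $s$ with probability at least $p(1-e^{-\mu s})\ge p\mu s/2$. So the right side has mean at least $p\mu/(8e^2d)\ge p\mu/(60d)$.
\end{proof}

For this $\alpha$, the time $T$ in Theorem~\ref{thm:general} satisfies
\begin{equation}\label{eq:T}
T\le\frac{301\,d^4n^2}{p\mu}.
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:hit}]
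By Cauchy--Schwarz and Theorem~\ref{thm:general} with $j=1$, for all $x$ and $\eta_0$,
\[
\PP_{x,\eta_0}(X_T\notin A)=\Ee_{\eta_0}\sum_{y\notin A}f_T(y)\le\sqrt{|A^c|\;\Ee_{\eta_0}\|f_T\|^2}\le\sqrt{\frac12\cdot\frac98}=\frac34 .
\]
The Markov property of $(\eta_t,X_t)$ then gives $\PP_{x,\eta_0}(\tau_A>iT)\le(3/4)^i$ for all integers $i\ge0$. Summing over $i\ge j$, we get
\begin{equation}\label{eq:tail}
\EE_{x,\eta_0}\bigl[(\tau_A-jT)^+\bigr]\le4T\,(3/4)^j .
\end{equation}
The case $j=0$, together with~\eqref{eq:T}, proves~\eqref{eq:annealed}.

Now take $j=\lceil4d\log(n/\eps)\rceil$. If $\max_x\EE_{x,\eta}[\tau_A]\ge(j+4)T$, then
\[
\sum_x\EE_{x,\eta}\bigl[(\tau_A-jT)^+\bigr]\ge4T.
\]
By~\eqref{eq:tail} and Markov's inequality, the $\Env_{\eta_0}$-probability of this event is at most $n^d(3/4)^j\le n^de^{-j/4}\le\eps$. As $n\ge2$, we have $j+4\le12d\log(n/\eps)$, and so~\eqref{eq:quenched} follows from~\eqref{eq:T}.
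\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:mix}]
By Cauchy--Schwarz, every probability vector $f$ satisfies $4\|f-\pi\|_{\rm TV}^2\le n^d\|f\|^2-1$. Take $j=1+\lceil\log(1/\eps)\rceil$. Theorem~\ref{thm:general} gives $\Ee_{\eta_0}\|f_{jT}-\pi\|_{\rm TV}^2\le\eps^5$. By Markov's inequality, $\tmix(\eps,x,\eta)\le jT$ outside an event of probability at most $\eps^3$. Since $j\le3\log(2/\eps)$, the claim follows from~\eqref{eq:T}.
\end{proof}

\section{Sums of squares}\label{sec:squares}

It remains to prove Theorem~\ref{thm:general}. We use the next identity twice, once for averaging over a box and once for a step of the chain.

\begin{lemma}\label{lem:identity}
If $Q$ is doubly stochastic, then for every $f$,
\[
\|f\|^2-\|fQ\|^2=\frac12\sum_{x,y}(QQ\tr)(x,y)\,\bigl(f(x)-f(y)\bigr)^2 .
\]
\end{lemma}

\begin{proof}[\bf Proof]
The rows and columns of $QQ\tr$ sum to $1$. Expanding the square on the right therefore gives $\|f\|^2-fQQ\tr f\tr$, which is the left side.
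\end{proof}

Define
\[
\D(f)=\frac12\sum_x\sum_{y:\,y\sim x}\bigl(f(x)-f(y)\bigr)^2 .
\]

\begin{lemma}\label{lem:box}
For every probability vector $f$ on $\Z_n^d$ and every integer $1\le r\le n$,
\[
\|f\|^2\le r^{-d}+d^2r^2\,\D(f).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $\Lambda=\{0,\ldots,r-1\}^d\subseteq\Z_n^d$ and $Q(x,y)=r^{-d}\,\mathbf 1(y-x\in\Lambda)$. Then $fQ$ is a probability vector with entries at most $r^{-d}$, so $\|fQ\|^2\le r^{-d}$. By Lemma~\ref{lem:identity},
\[
\|f\|^2-\|fQ\|^2=\frac1{2r^{2d}}\sum_{a,b\in\Lambda}\|f-f(\cdot+a-b)\|^2 .
\]
Each $a-b$ is a sum of at most $dr$ nearest-neighbour steps $v$, and each such step has $\|f-f(\cdot+v)\|^2\le2\D(f)$. By the triangle inequality, each of the $r^{2d}$ terms of the sum is at most $2d^2r^2\D(f)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:general}]
Put $u_k=\Ee\|f_k\|^2$. Apply Lemma~\ref{lem:identity} with $f=f_k$ and $Q=P_{k+1}$, and keep only the terms with $x\sim y$. Since $f_k$ is determined by $P_1,\ldots,P_k$, condition~\eqref{eq:hyp} and then Lemma~\ref{lem:box} give, for every $1\le r\le n$,
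\[
u_k-u_{k+1}\ \ge\ \alpha\,\Ee\,\D(f_k)\ \ge\ \frac{\alpha}{d^2r^2}\,\bigl(u_k-r^{-d}\bigr).
\]
Iterating, we obtain for all $k\ge\ell$
\begin{equation}\label{eq:contract}
u_k-r^{-d}\le\Bigl(1-\frac{\alpha}{d^2r^2}\Bigr)^{k-\ell}\bigl(u_\ell-r^{-d}\bigr).
\end{equation}

Let $K=\lceil5d^3/\alpha\rceil$. We show by induction on $r$ that
\begin{equation}\label{eq:scale}
u_{Kr^2}\le\tfrac98\,r^{-d}\qquad\text{for }1\le r\le n.
\end{equation}
The case $r=1$ holds because $u_k\le1$ for all $k$. For $r\ge2$ let $s=\lfloor r/2\rfloor$, so that $s\ge r/3$ and $r^2-s^2\ge3r^2/4$. Using~\eqref{eq:contract} with $k=Kr^2$ and $\ell=Ks^2$, and then the induction hypothesis, we get
\[
u_{Kr^2}-r^{-d}\ \le\ e^{-15d/4}\,u_{Ks^2}\ \le\ 27^{-d}\cdot\tfrac98\,(r/3)^{-d}\ \le\ \tfrac18\,r^{-d}.
\]
This proves~\eqref{eq:scale}. Taking $r=n$ there gives $u_T-n^{-d}\le n^{-d}/8$. Finally,~\eqref{eq:contract} with $r=n$, $k=jT$ and $\ell=T$ yields $u_{jT}-n^{-d}\le e^{-5(j-1)}n^{-d}/8$, as required.
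\end{proof}

\end{document}
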